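\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CH}{\mathbb{CH}^5}
\newcommand{\RH}{\mathbb{RH}^5}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PG}{\mathrm{P}\Gamma}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\nd}[2]{\overset{#2}{#1}}
\newcommand{\pl}{\overset{\infty}{-}}

\title{A Short Proof of the Hyperbolic Uniformization of Real Binary Octics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu showed that each of the five components of the moduli space of smooth real binary octics, completed by stable octics, is an arithmetic quotient of real hyperbolic $5$-space, and he found the associated Vinberg diagrams. We deduce this from the complex uniformization by a short argument that can be checked by hand. It uses coordinates in which all five real structures are diagonal. It also corrects one clause of the original statement: the semidirect factor $\Z/2\Z$ occurs in four of the five monodromy groups, rather than in one.
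\end{abstract}

\maketitle

\section{Introduction}

By a \emph{binary octic} we mean an effective divisor of degree eight on $\mathbb{CP}^1$. It is \emph{smooth} if all its multiplicities are one, \emph{stable} if they are at most three, and \emph{real} if it is invariant under complex conjugation $\kappa$. A smooth real octic has \emph{type} $k$ if it contains exactly $k$ pairs of nonreal points. The types $0,\dots,4$ label the connected components of the space of smooth real octics.

By work of Deligne--Mostow \cite{DM} and Matsumoto--Yoshida \cite{MY}, the moduli space of stable complex octics is an arithmetic quotient of $\CH$; see also Kond\=o \cite{Ko}. Allcock--Carlson--Toledo \cite{ACT1,ACT2} showed, for cubic surfaces and binary sextics, how such a uniformization yields real hyperbolic structures on real moduli. Chu \cite{Chu} did this for octics. The method was later applied to plane quartics by Heckman--Rieken \cite{HR}, who also describe the chamber of octics of type $0$, and to binary quintics by de Gaay Fortman \cite{dGF}.

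This paper reproves the main theorem of \cite[\S8]{Chu}, starting from the same complex theory and using none of the results on real moduli just mentioned. In \cite{Chu}, five anti-isometries are given by matrices and matched to the five types through a finite orthogonal group and a study of antipodal octics. Vinberg's algorithm is then run on each fixed lattice, and the diagrams are searched for symmetries that might enlarge the monodromy groups. Here, quarter turns of pairs of points produce the five anti-isometries already labelled and in diagonal form, so that their fixed lattices can be read off. One elementary lemma on vectors of norm one replaces Vinberg's algorithm. The substitution $x\mapsto -x$ replaces the search for symmetries.

This last step shows that one clause of the theorem in \cite{Chu} is false as printed. The monodromy group is said there to reduce to the stabilizer of the fixed lattice for $k=0,1,2,4$. In fact this happens only for $k=4$, and the semidirect product found there for $k=3$ occurs for all $k\le3$. Theorem~\ref{main} is the full statement with this correction. Section~\ref{cone} also recovers Chu's second result, that the five pieces do not glue to a hyperbolic orbifold.

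Several ideas are borrowed. Diagonal anti-isometries that differ by complex reflections, and reflections in discriminant walls, appear in \cite{ACT1}. Our coordinates are suggested by the area forms of Thurston \cite{Th} and Bavard--Ghys \cite{BG}, applied to a rectangle with its corners cut off. The lemma on vectors of norm one is modelled on Noether's degree reduction for Cremona transformations. The first two diagrams go back to Vinberg \cite{V1}.

\section{The Complex Moduli Space as a Quotient of $\CH$}

This section recalls the complex theory. Let $\cO_0\subset\cO_s$ be the spaces of smooth and of stable octics. The group $G=\mathrm{PGL}_2(\C)$ acts properly on them, with quotients $\cM_0\subset\cM_s$. Put $\ii=\sqrt{-1}$ and $\theta=1+\ii$.

\subsection{The Gaussian lattice of a smooth octic}

For $D=\{p=0\}\in\cO_0$, let $X$ be the compact curve $y^4=p(x)$. Let $\sigma(x,y)=(x,\ii y)$, and let $\Omega$ be the cup product on $H^1(X,\Z)$. Then
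\[
\Lambda_D=\ker\bigl((\sigma^*)^2+1\bigr)\subset H^1(X,\Z),\qquad
h(v,w)=\Omega(v,\sigma^*w)+\ii\,\Omega(v,w)
\]
is a Hermitian $\Z[\ii]$-lattice, on which $\ii$ acts as $-\sigma^*$. It has signature $(1,5)$ and determinant $-8$ (\cite{MY}; see \cite[\S3]{Ko} for a Gram matrix). The real and imaginary parts of $dx/y$ span a positive complex line $\ell_D\subset\Lambda_D\otimes_\Z\R$. A \emph{root} is a lattice vector $r$ with $h(r,r)=-2$.

A homeomorphism $f$ of $\mathbb{CP}^1$ lifts to the covering curves, uniquely up to powers of $\sigma$. It therefore induces a map $f_*:\Lambda_D\to\Lambda_{fD}$, defined up to units. This is an isometry if $f$ preserves orientation, and otherwise an \emph{anti-isometry}: it is antilinear and conjugates $h$. If $f$ is conformal or anticonformal, then $f_*\ell_D=\ell_{fD}$.

Let $I$ be an embedded arc that meets $D$ exactly in its two ends, and let $\tilde I$ be a lift. The cycle $\tilde I-\sigma^2\tilde I$ is dual to a vector $r_I\in\Lambda_D$, defined up to a unit. Counting crossings at the ramification points gives the following. The vector $r_I$ is a root; $h(r_I,r_J)=0$ if $I$ and $J$ are disjoint; and $h(r_I,r_J)$ is a unit times $\theta$ if they meet only in one common end. By the Picard--Lefschetz formula (see \cite{DM,Mc}), the two half twists about $I$ act, up to units, as the complex reflections that fix $r_I^\perp$ and multiply $r_I$ by $\ii$ and by $-\ii$.

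\subsection{The complex period map}

Fix a lattice $\Lambda$ isometric to the $\Lambda_D$. Let $\Gamma$ be its isometry group and $\PG=\Gamma/\langle\ii\rangle$. Let $\CH$ be the space of positive complex lines in $\Lambda\otimes_\Z\R$, and let $\cH\subset\CH$ be the locally finite union of the hyperplanes $r^\perp$, for $r$ a root.

A \emph{frame} of $D$ is an isometry $\phi:\Lambda_D\to\Lambda$ taken up to units, and equations involving frames are read up to units. The framed octics form a principal $\PG$-covering $\cF\to\cO_0$. The group $G$ acts on $\cF$ by $g(D,\phi)=(gD,\phi g_*^{-1})$.

\begin{theorem}[{\cite{DM,MY}; see also \cite[\S\S3--4]{Ko}}]\label{complex}
The $\PG$-equivariant map $\wp(D,\phi)=\phi(\ell_D)$ is a holomorphic principal $G$-bundle $\cF\to\CH-\cH$. The resulting orbifold isomorphism $\cM_0\cong\PG\backslash(\CH-\cH)$ extends to an isomorphism of analytic spaces $\cM_s\cong\PG\backslash\CH$.
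\end{theorem}

\section{The Five Real Structures in Diagonal Form}

\subsection{Coordinates and fixed lattices}

Give $\C^6$ the coordinates $(u,v;z_1,\dots,z_4)$ and the Hermitian form $u\bar v+v\bar u-\sum|z_j|^2$. Our model will be
\[
\Lambda=\bigl\{(u,v;z)\in\Z[\ii]^6 \bigm| u\equiv z_2+z_3\equiv z_1+z_4,\ \ v\equiv z_1+z_2 \pmod\theta\bigr\};
\]
Proposition~\ref{label} shows that it is isometric to $\Lambda_D$. It has index $8$ in $\Z[\ii]^6$, and hence determinant $-8$. For $k=0,\dots,4$, put
\[
\chi_k(u,v;z)=(\ii\bar u,\,\ii\bar v;\ \bar z_1,\dots,\bar z_k,\ \ii\bar z_{k+1},\dots,\ii\bar z_4).
\]
This changes no coordinate modulo $\theta$, so it is an involutive anti-isometry of $\Lambda$. Let $L_k\subset\Lambda$ be its fixed $\Z$-lattice, with the quadratic form $Q(w)=\frac12h(w,w)$. Its fixed set in $\CH$ is the hyperbolic space $\RH_k$ of $L_k\otimes\R$, which is totally geodesic.

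\begin{lemma}\label{lattices}
For $k\le3$, the lattice $(L_k,Q)$ is $\Z^6$ with the form
\[
x_0^2-x_1^2-\dots-x_{5-k}^2-2y_1^2-\dots-2y_k^2 .
\]
The lattice $L_4$ is isometric to the sublattice of $L_0$ on which $Q$ is even.
\end{lemma}

\begin{proof}
The fixed vectors in $\Z[\ii]^6$ are $(\theta a,\theta b;n_1,\dots,n_k,\theta m_{k+1},\dots,\theta m_4)$, with $a,b,n_j,m_j\in\Z$. On them $Q=2ab-\frac12\sum n_j^2-\sum m_j^2$. Such a vector lies in $\Lambda$ exactly when its last four coordinates are congruent to each other modulo $\theta$. For $k\le 3$ this says that $n_j=2y_j$ with $y_j\in\Z$, and it remains to substitute
\[
2ab-m_4^2=(a+b-m_4)^2-(a-m_4)^2-(b-m_4)^2 .
\]
For $k=4$ it says that the $n_j$ have equal parity. Then $m=\frac12(n_1+n_2,\,n_1-n_2,\,n_3+n_4,\,n_3-n_4)$ runs over the integer vectors of even sum, and $Q=2ab-\sum m_j^2$.
\end{proof}

\subsection{$\chi_k$ comes from an octic of type $k$}

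\begin{proposition}\label{label}
For each $k$ there are a smooth real octic $D_k$ of type $k$ and an isometry $\phi_k:\Lambda_{D_k}\to\Lambda$ such that $\phi_k\kappa_*\phi_k^{-1}=\chi_k$ up to a unit.
\end{proposition}

\begin{proof}
Take $D_0=\{1,\dots,8\}$ and the arcs $I_j=[j,j+1]$ for $1\le j\le7$. In $\Lambda$, let $r_{2j-1}$ be the vector with $z_j=\theta$ and all other coordinates zero, and let
\[
r_2=(1,0;1,1,0,0),\qquad r_4=(0,1;0,1,1,0),\qquad r_6=(1,0;0,0,1,1).
\]
These seven vectors are roots. Consecutive ones have product a unit times $\theta$, and the other products vanish. So we may rescale the $r_{I_j}$ by units, one after another, until they have the same Gram matrix as the $r_j$. The leading minors of this matrix satisfy $d_n=-2d_{n-1}-2d_{n-2}$ with $d_0=1$ and $d_1=-2$, so $d_6=-8$. The first six vectors are therefore a basis on each side, and the seventh is determined by its products with them. This gives an isometry $\phi_0$ with $\phi_0(r_{I_j})=r_j$.

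Since $\kappa$ preserves each $I_j$, the map $\phi_0\kappa_*\phi_0^{-1}$ preserves each line $\C r_j$. So does $\chi_0$. Their composite is an isometry with the $r_j$ as eigenvectors. It is scalar, because consecutive $r_j$ are not orthogonal. This settles $k=0$.

Let $q_j$ be a homeomorphism that rotates each circle centred at the midpoint of $I_{2j-1}$, through a right angle for radii $\le\frac12$ and not at all for radii $\ge\frac34$. Then $\kappa q_j=q_j^{-1}\kappa$. We interpolate the angle linearly, so that $q_j^{-2}$ is a half twist about $I_{2j-1}$. Choose the sense of rotation so that this half twist multiplies the coordinate $z_j$ by $-\ii$.

Put $q=q_1\cdots q_k$, $D_k=qD_0$ and $\phi_k=\phi_0q_*^{-1}$. Then $D_k$ is real of type $k$. Since $q^{-1}\kappa q=q^{-2}\kappa$, the map $\phi_k\kappa_*\phi_k^{-1}$ is $\chi_0$ followed by multiplication of $z_1,\dots,z_k$ by $-\ii$. This is $\chi_k$.
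\end{proof}

\section{The Real Moduli Spaces as Quotients of $\RH$}

Let $G^\R=\mathrm{PGL}_2(\R)$. Write $\cO_0^{\R,k}$ for the space of smooth real octics of type $k$ and $\cO_s^\R$ for the space of stable real octics. Their quotients by $G^\R$ are $\cM_0^{\R,k}$ and $\cM_s^\R$.

Let $\PG_k$ be the stabilizer of $\RH_k$ in $\PG$. A holomorphic map of $\CH$ is determined by its restriction to $\RH_k$. Hence $\PG_k$ acts faithfully on $\RH_k$, and it consists of the elements that commute with $\chi_k$ up to a unit.

\subsection{Smooth octics}

\begin{lemma}\label{connected}
The dense open subset $\PG_k\backslash(\RH_k-\cH)$ of $\PG_k\backslash\RH_k$ is connected. Every point of $\PG_k\backslash\RH_k$ has arbitrarily small neighborhoods that meet this subset in a connected set.
\end{lemma}

\begin{proof}
For a root $r$, the set $r^\perp\cap\RH_k$ has codimension at least two unless $\chi_kr\in\C r$. In that case the isometry $s_r(w)=w+h(w,r)r$ of $\Lambda$ commutes with $\chi_k$, and it acts on $\RH_k$ as the reflection in the wall $r^\perp\cap\RH_k$. The group generated by these reflections is transitive on the chambers cut out by the walls. Removing a locally finite family of subspaces of codimension at least two leaves a chamber connected. This proves the first claim. For the second, apply the same argument to a small ball and the walls through its centre.
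\end{proof}

Recall that the anticonformal involutions of $\mathbb{CP}^1$ form two conjugacy classes, each open and closed: the reflections in circles, and those without fixed points. The map $g\mapsto g^{-1}\kappa g$ is a principal $G^\R$-bundle from $G$ onto the first class.

\begin{proposition}\label{smooth}
Let $\cF_k$ be the set of $(D,\phi)\in\cF$ with $D$ real and $\phi\kappa_*\phi^{-1}=\chi_k$. Then $\cF_k$ is a principal $G^\R$-bundle over $\RH_k-\cH$ and a principal $\PG_k$-covering of $\cO_0^{\R,k}$. Hence there is an isomorphism of real-analytic orbifolds
\[
\cM_0^{\R,k}\cong\PG_k\backslash(\RH_k-\cH).
\]
\end{proposition}

\begin{proof}
The set $\cF_k$ is the fixed locus of the real-analytic involution $\tau(D,\phi)=(\kappa D,\chi_k\phi\kappa_*^{-1})$. We have $\wp\tau=\chi_k\wp$, so $\wp(\cF_k)\subset\RH_k-\cH$. We also have $\tau(gf)=(\kappa g\kappa)\tau(f)$ for $g\in G$ and $f\in\cF$.

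Let $f(\xi)$ be a local analytic section of $\wp$. For $\xi\in\RH_k-\cH$, Theorem~\ref{complex} gives $\tau f(\xi)=c(\xi)f(\xi)$ for a unique $c(\xi)\in G$, analytic in $\xi$. Since $\tau^2=1$, the map $\nu(\xi)=\kappa c(\xi)$ is an anticonformal involution. The point $gf(\xi)$ is fixed by $\tau$ exactly when $g^{-1}\kappa g=\nu(\xi)$. So $\cF_k$ is a principal $G^\R$-bundle over an open and closed subset of $\RH_k-\cH$. This subset is $\PG_k$-invariant, and it is nonempty by Proposition~\ref{label}. By Lemma~\ref{connected} it is everything.

Along a path of framed real octics, $\phi\kappa_*\phi^{-1}$ is constant. Two frames of one real octic give the same anti-isometry $\chi_k$ exactly when they differ by $\PG_k$. So $\cF_k$ is a principal $\PG_k$-covering of a union $E$ of components $\cO_0^{\R,j}$. The quotient $E/G^\R\cong\PG_k\backslash(\RH_k-\cH)$ is connected, and $D_k\in E$. Hence $E=\cO_0^{\R,k}$.
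\end{proof}

\subsection{Stable octics}

The stable completion of a component is only sketched in \cite{Chu}, so we first make it precise. Near $D$, the space $\cO_s^\R$ is the product of the deformation spaces of the real points and conjugate pairs of $D$. The discriminant disconnects such a factor only for a real double or triple point. It then leaves two parts, according to whether a conjugate pair splits off.

A \emph{branch} at $D$ is a choice of one part for each real multiple point; equivalently, it is a local component of the space of smooth real octics. A \emph{stable real octic of type $k$} is a stable real octic together with a branch of type $k$. These form a space $\cO_s^{\R,k}$, which over a small neighborhood of $D$ is the disjoint union of the closures of the branches of type $k$. This is the Fox completion \cite{Fox} of $\cO_0^{\R,k}$ over $\cO_s^\R$. Put $\cM_s^{\R,k}=\cO_s^{\R,k}/G^\R$.

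We give $\cM_s^{\R,k}$ and $\cM_s^\R$ the path metrics obtained by measuring lengths in $\cM_s=\PG\backslash\CH$. The subspace $\cM_0^{\R,k}\subset\cM_s^{\R,k}$ has the restricted metric.

\begin{proposition}\label{stable}
The isomorphism of Proposition~\ref{smooth} extends to an isometry $\cM_s^{\R,k}\cong\PG_k\backslash\RH_k$.
\end{proposition}

\begin{proof}
Both spaces contain $Y=\cM_0^{\R,k}$ as a dense open set. In both, each point has arbitrarily small neighborhoods whose intersection with $Y$ is connected. This holds by construction on the left and by Lemma~\ref{connected} on the right.

Both spaces also map properly to $\cM_s$, with finite fibres. On the right, this is because $\langle\PG,\chi_k\rangle$ is discrete. Only finitely many conjugates of $\chi_k$ have a fixed point in a given compact set, so only finitely many translates of $\RH_k$ meet it.

On the left it suffices to consider $\cM_s^\R\to\cM_s$. Its fibres are finite because a stable octic has finitely many anticonformal symmetries. Suppose that $E_n\in\cO_s^\R$ and $g_n\in G$, and that $g_nE_n$ converges in $\cO_s$. The reflection $g_n\kappa g_n^{-1}$ preserves $g_nE_n$. Since $G$ acts properly, we may pass to a subsequence on which these reflections converge, and write them as $c_n\kappa c_n^{-1}$ with $c_n$ convergent. Then $c_n^{-1}g_n\in G^\R$ and $c_n^{-1}g_nE_n$ converges, which proves properness.

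Fox's uniqueness argument now applies. Let $\xi$ be a point of one space, lying over $m\in\cM_s$. In the other space, the preimage of a small neighborhood of $m$ is a disjoint union of small neighborhoods of the points over $m$. The points of $Y$ near $\xi$ form a connected set, so they lie in just one of these. Thus the identity of $Y$ extends continuously in both directions, to a homeomorphism over $\cM_s$. It is an isometry, since $\RH_k$ is totally geodesic and quotient maps by discrete isometry groups preserve lengths.
\end{proof}

\section{The Stabilizer of $\RH_k$ and the Stabilizer of $L_k$}

Let $\Delta_k=\operatorname{Stab}_\Gamma(L_k)/\{\pm1\}$. It is a subgroup both of $\PG_k$ and of $\PO(L_k)=\mathrm{O}(L_k)/\{\pm1\}$.

\begin{lemma}\label{congruence}
The group $\Delta_k$ contains the principal congruence subgroup of level two in $\PO(L_k)$.
\end{lemma}

\begin{proof}
For $w\in\Lambda$ we have $2w=(w+\chi_kw)+(w-\chi_kw)\in L_k+\ii L_k$. Let $T\in\mathrm{O}(L_k)$ satisfy $(T-1)L_k\subset2L_k$. Its complex-linear extension then satisfies $(T-1)\Lambda\subset L_k+\ii L_k\subset\Lambda$, and so does that of $T^{-1}$.
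\end{proof}

\begin{proposition}\label{extension}
We have $\PG_k=\Delta_k\rtimes\Z/2\Z$ for $k\le3$, and $\PG_4=\Delta_4$.
\end{proposition}

\begin{proof}
If $T\in\Gamma$ represents an element of $\PG_k$, then $T\chi_kT^{-1}=\lambda(T)\chi_k$ for a unit $\lambda(T)$. The map $\lambda$ is multiplicative and $\lambda(\ii)=-1$. Also $\lambda(T)=1$ exactly when $TL_k=L_k$. So $\lambda$ induces a homomorphism $\PG_k\to\langle\ii\rangle/\{\pm1\}$ with kernel $\Delta_k$.

By Lemma~\ref{lattices}, $\chi_4$ fixes no root. But $\ii\chi_4$ fixes $r_1$. The two are therefore not conjugate, and $\PG_4=\Delta_4$.

For $k\le3$, choose distinct nonzero real numbers $c_1,c_2,c_3$, exactly $k$ of them negative. The curve
\[
y^4=x(x^2-c_1)(x^2-c_2)(x^2-c_3)
\]
is branched over a real octic of type $k$, one point of which is $\infty$. It has the symmetries $\tilde\kappa(x,y)=(\bar x,\bar y)$ and $g(x,y)=(-x,e^{\pi\ii/4}y)$, which satisfy
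\[
g^2=\sigma,\qquad g\tilde\kappa g^{-1}=\sigma\tilde\kappa .
\]
By Proposition~\ref{smooth}, there is a frame in which $\tilde\kappa$ acts as a unit times $\chi_k$. In that frame $g$ acts as an element $T\in\Gamma$ with $T^2=\pm\ii$ and $\lambda(T)=\pm\ii$. Its class is an involution in $\PG_k-\Delta_k$.
\end{proof}

\begin{remark}\label{correction}
For $k=0,1,2$ this contradicts the clause $\PG_k\cong\Delta_k$ of \cite[\S8]{Chu}. The groups have different covolumes, so by Mostow--Prasad rigidity they are not even abstractly isomorphic. The criterion in \cite[\S4.2]{Chu} assumes that $T$ normalizes $\PO(L_k)$, whereas it need only normalize $\Delta_k$.
\end{remark}

\begin{remark}
For $k\le3$ the proof shows that all unit multiples of $\chi_k$ are conjugate, so the isometry class of $L_k$ depends only on the type. For $k=4$ there are two classes. Ours is the one with no vector of $h$-norm $-2$, as is the lattice whose diagram appears in \cite{Chu}.
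\end{remark}

\section{The Vinberg Diagrams}\label{diagrams}

\subsection{The five polyhedra}

Use the coordinates of Lemma~\ref{lattices}, with corresponding basis $e_0,\dots,e_{5-k},f_1,\dots,f_k$. Let $(\ ,\ )$ be the bilinear form with $(w,w)=Q(w)$. Basis vectors and coordinates whose index is too large are read as zero. For $k\le3$, take the following vectors $\rho$.
\[
\begin{array}{l|l|l}
\rho&\text{range}&\text{the inequality }(w,\rho)\ge0\\ \hline
\alpha_j=e_{j+1}-e_j&1\le j\le5-k&x_j\ge x_{j+1}\\
\beta_j=f_{j+1}-f_j&1\le j\le k&y_j\ge y_{j+1}\\
\gamma=e_0+e_1+e_2+e_3&k=0,1,2,3&x_0\ge x_1+x_2+x_3\\
\delta=e_0+e_1+f_1&k=1,2,3&x_0\ge x_1+2y_1\\
\varepsilon=2e_0+f_1+f_2+f_3&k=3&x_0\ge y_1+y_2+y_3
\end{array}
\]
For $k=4$, regard $L_4$ as a sublattice of $L_0$, and take $\alpha_1,\dots,\alpha_4$, $2\alpha_5$ and $\eta=e_0+e_1+\dots+e_5$.

Each $\rho$ has either $Q(\rho)\in\{-1,-2\}$, or else $Q(\rho)=-4$ and $(\rho,L_k)\subset2\Z$. So its reflection preserves $L_k$. Distinct vectors $\rho,\rho'$ have $(\rho,\rho')\ge0$. Join them by $-$, $=$, $\pl$ or $\cdots$ when the ratio $(\rho,\rho')^2/Q(\rho)Q(\rho')$ is $\frac14$, $\frac12$, $1$ or greater than $1$, respectively. The walls then meet at $\pi/3$, meet at $\pi/4$, are parallel, or are ultraparallel. All other pairs are orthogonal. In the resulting diagrams, the number above a node is $-h(\rho,\rho)$, and a repeated symbol denotes the same node.
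\begin{align*}
L_0:\quad&\nd{\alpha_1}{4}-\nd{\alpha_2}{4}-\nd{\alpha_3}{4}-\nd{\alpha_4}{4}=\nd{\alpha_5}{2},
\qquad \nd{\gamma}{4}-\alpha_3\\[3pt]
L_1:\quad&\nd{\beta_1}{4}\pl\nd{\delta}{4}-\nd{\alpha_1}{4}-\nd{\alpha_2}{4}-\nd{\alpha_3}{4}=\nd{\alpha_4}{2},
\qquad \nd{\gamma}{4}-\alpha_3\\[3pt]
L_2:\quad&\nd{\gamma}{4}=\nd{\alpha_3}{2}=\nd{\alpha_2}{4}-\nd{\alpha_1}{4}-\nd{\delta}{4}=\nd{\beta_1}{8}=\nd{\beta_2}{4}\\[3pt]
L_3:\quad&\nd{\alpha_2}{2}=\nd{\alpha_1}{4}-\nd{\delta}{4}=\nd{\beta_1}{8}-\nd{\beta_2}{8}=\nd{\beta_3}{4}\pl\nd{\varepsilon}{4}\cdots\nd{\gamma}{2}\pl\alpha_2\\[3pt]
L_4:\quad&\nd{\alpha_1}{4}-\nd{\alpha_2}{4}-\nd{\alpha_3}{4}-\nd{\alpha_4}{4}=\nd{2\alpha_5}{8}-\nd{\eta}{8}
\end{align*}
These agree with the diagrams of \cite[\S6.3]{Chu}, norms included.

Identify $\RH_k$ with the sheet $Q=1$, $x_0>0$, and $\PO(L_k)$ with the group of isometries of $L_k$ that preserve this sheet. The inequalities cut out a polyhedron $P_k$, which has interior points near $e_0$. By Poincar\'e's theorem, a hyperbolic polyhedron whose dihedral angles are submultiples of $\pi$ is a fundamental domain for the group generated by the reflections in its walls (see \cite{V2}). Call this group $W_k\subset\PO(L_k)$.

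\subsection{The reflections generate $\PO(L_k)$}

\begin{lemma}\label{descent}
The only point of the orbit $\PO(L_k)\,e_0$ in $P_k$ is $e_0$.
\end{lemma}

\begin{proof}
Let $w$ be such a point. Its coordinates are nonnegative, and $Q(w)=1$.

If $k=4$, then $w$ lies in the dual lattice $L_4^*=\Z^6\cup(\Z+\frac12)^6$. The inequality $x_0\ge x_1+\dots+x_5$ gives $1\ge2\sum_{1\le j<l\le5}x_jx_l$. This rules out half-integers, and then forces $x_2=0$. Now $x_0^2-x_1^2=1$, so $w=e_0$.

Let $k\le3$, and put $t=x_0-x_1$. Then $t\ge x_2+x_3$, $t\ge2y_1$, and
\begin{equation}\label{one}
1=t^2+2tx_1-\sum_{j\ge2}x_j^2-2\sum_jy_j^2 .
\end{equation}
If $t=0$, the right side vanishes. If $t=1$, it equals $1+2x_1-x_2^2\ge1+x_1$, so $w=e_0$. It remains to exclude $t\ge2$.

For $k\le1$ we have $\sum_{j\ge2}x_j^2\le x_1\sum_{j\ge2}x_j\le2tx_1$ and $2y_1^2\le t^2/2$. So \eqref{one} gives $1\ge t^2/2$, which is false.

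For $k=2,3$, write \eqref{one} as $1=A+B$, where
\[
A=tx_1-x_2^2-x_3^2,\qquad
B=t\Bigl(x_0-\sum y_j\Bigr)+\sum y_j(t-2y_j).
\]
Here $A\ge x_1(t-x_2-x_3)\ge0$. Every term of $B$ is nonnegative; for $k=2$ this uses $y_1+y_2\le t\le x_0$. Since $B\le1<t$, we get $x_0=\sum y_j$, and hence $y_1\ge y_2\ge1$. If $t$ were odd, two terms of $B$ would be positive. So $t$ is even. Then $B$ is even, so $B=0$ and $A=1$.

It follows that $x_1\ge1$ and $\sum y_j>t$, which forces $k=3$. Now $tx_1-x_2^2=1$, so $x_2$ is odd and less than $t$. Thus $1=A\ge x_1(t-x_2)\ge x_1$. We conclude that $x_0,x_1,x_2$ are all odd, so that $(w,w')\equiv Q(w')\pmod2$ for every $w'\in L_3$. This property is invariant under isometries, and $e_0$ does not have it. This is a contradiction.
\end{proof}

\begin{proposition}\label{reflective}
$\PO(L_k)=W_k$ for $k=0,\dots,4$.
\end{proposition}

\begin{proof}
Given $T\in\PO(L_k)$, choose $S\in W_k$ with $STe_0\in P_k$. By Lemma~\ref{descent}, $ST$ fixes $e_0$. Up to sign, the lattice $e_0^\perp\cap L_k$ is $\langle1\rangle^{5-k}\oplus\langle2\rangle^k$ for $k\le3$, and the root lattice $D_5$ for $k=4$. In each case its isometries are the signed permutations of the $e_j$ $(j\ge1)$ and of the $f_j$. These are generated by the reflections in the $\alpha_j$ and $\beta_j$. Hence $T\in W_k$.
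\end{proof}

\section{The Five Pieces Do Not Glue to an Orbifold}\label{cone}

This section is not needed for Theorem~\ref{main}. It is the cone angle computation of \cite[\S7]{Chu}, carried out in our coordinates and expressed through volumes.

\begin{proposition}\label{nonorbifold}
The metric space $\cM_s^\R$ is not a Riemannian orbifold.
\end{proposition}

\begin{proof}
Let $N=\C r_1+\C r_2$, and let $r'=\theta r_2-r_1$, a root orthogonal to $r_1$. Both $\chi_0$ and $\chi_1$ preserve $N$, and they agree on $N^\perp$. So $\Pi=\RH_0\cap N^\perp=\RH_1\cap N^\perp$ is a hyperbolic $3$-space. Moreover,
\[
N\cap L_0=\Z r_1\oplus\Z r',\qquad N\cap L_1=\Z\bar\theta r_1\oplus\Z r' .
\]
The first lattice has $8$ isometries, generated by $s_{r_1}$ and $s_{r_2}$. The second has $4$, generated by $s_{r_1}$ and $s_{r'}$.

For $k=0,1$, an element of $\PG_k$ that fixes $\Pi$ pointwise has a representative that is the identity on $N^\perp$. This representative has $\lambda=1$, so it is determined by an isometry of $N\cap L_k$. Hence, outside countably many proper subspaces, the points of $\Pi$ have stabilizers of order $8$ in $\PG_0$ and $4$ in $\PG_1$.

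Let $D$ consist of one triple and five simple real points. It has exactly two branches, of types $0$ and $1$. Modulo $G^\R$, they are reached from $D_0$ and $D_1$ by moving the last five points along the real line and shrinking the first three together. When the cluster has diameter $d$, the integrals of $dx/y$ over the first two arcs are $O(d^{1/4})$, while the norm of $dx/y$ stays bounded away from zero. So both limiting periods lie in $\Pi$. Such $D$ have three moduli, so we may choose $D$ such that the stabilizers have orders $8$ and $4$.

The map $\bigsqcup_k\cM_s^{\R,k}\to\cM_s^\R$ is proper and surjective, preserves lengths, and is bijective over the smooth octics. Near $D$ and near its two preimages, the distance to the centre equals the distance measured in $\cM_s$. So a small ball about $D$ is the image of the two balls of the same radius about its preimages. Its volume is $\frac18+\frac14=\frac38$ of that of a hyperbolic ball of this radius. In a Riemannian orbifold, this ratio tends to the reciprocal of the order of the local group.
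\end{proof}

\section{Summary of Results}

\begin{theorem}\label{main}
Let $k\in\{0,\dots,4\}$, let $\PG_k=\operatorname{Stab}_{\PG}(\RH_k)$, and let $\Delta_k=\operatorname{Stab}_\Gamma(L_k)/\{\pm1\}$.
\begin{enumerate}
\item The period map induces an isometry $\cM_s^{\R,k}\cong\PG_k\backslash\RH_k$, and
\[
\PG_k=\begin{cases}\Delta_k\rtimes\Z/2\Z,&k=0,1,2,3,\\ \Delta_k,&k=4.\end{cases}
\]
\item It restricts to an isomorphism $\cM_0^{\R,k}\cong\PG_k\backslash(\RH_k-\cH)$ of metric spaces and of real-analytic orbifolds.
\item The group $\Delta_k$ has finite index in $\PO(L_k)$. Hence $\Delta_k$ and $\PG_k$ are arithmetic, have finite covolume, and are commensurable with $\PO(L_k)$.
\item The group $\PO(L_k)$ is a discrete reflection group, with the Vinberg diagram shown in Section~\ref{diagrams}.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are Propositions~\ref{smooth}, \ref{stable} and \ref{extension}. Part (3) follows from Lemma~\ref{congruence}, since arithmetic subgroups of semisimple groups have finite covolume \cite{BH}. Part (4) is Proposition~\ref{reflective}.
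\end{proof}

\end{document}
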